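\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\clG}{\overline{G}}
\newcommand{\clBp}{\overline{B'}}
\newcommand{\grad}{\nabla}
\newcommand{\setm}{\setminus}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Wp}{W^{1,p}}
\newcommand{\Wploc}{W^{1,p}_{\rm loc}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A direct approach to the mixed problem for\\
$p$-harmonic functions in an infinite cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
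Bj\"orn and Mwasa solved the mixed Dirichlet--Neumann problem for the
$p$-Laplace equation in a half-cylinder with continuous Dirichlet data, and
characterized regularity at infinity by a Wiener type integral.
We give short proofs of both theorems, for all $1<p<\infty$ and $n\ge2$.
The proofs stay in the cylinder and rely neither on the Kellogg property nor on
the Wiener criterion for the Dirichlet problem.
From regularity theory, only De Giorgi's interior estimates are needed.}

\bigskip

\noindent{\small \emph{Key words and phrases}: Caccioppoli inequality, capacity,
half-cylinder, Kellogg property, $p$-Laplace equation, regularity at infinity,
Wiener criterion, Zaremba problem.}

\section{Introduction}

A solution of the Dirichlet problem with continuous data need not tend to these
data at every boundary point. Two classical results describe the points where it
may fail to do so. The \emph{Kellogg property} says that they form a set of
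capacity zero, and the \emph{Wiener criterion}~\cite{Wie} identifies them by the
convergence of an integral of capacities.

Both results hold for the $p$-Laplace equation
\begin{equation} \label{eq-plap}
\Div(|\grad u|^{p-2}\grad u)=0, \quad 1<p<\infty.
\end{equation}
Sufficiency of the Wiener condition is due to Maz'ya~\cite{Maz}, with an
extension by Gariepy--Ziemer~\cite{GZ}. The nonlinear Kellogg property goes back
to Hedberg--Wolff~\cite{HW}. Necessity for all $p>1$ is harder and was obtained
by Kilpel\"ainen--Mal\'y~\cite{KM} from pointwise estimates by Wolff potentials.
For the weighted theory, see Heinonen--Kilpel\"ainen--Martio~\cite{HKM} and
Mikkonen~\cite{Mik}.

This paper concerns the corresponding questions for a mixed problem in the
half-cylinder $G=B'\times(0,\infty)\subset\R^n$, where $n\ge2$ and $B'$ is the
open unit ball of $\R^{n-1}$. Throughout, $F\subset\clG$ is closed, unbounded and
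contains $B'\times\{0\}$. Dirichlet data are given on $F_0=F\cap\bdy(G\setm F)$,
and the normal derivative is to vanish on $\bdy G\setm F$.
We give new proofs of the two main results of
Bj\"orn--Mwasa~\cite[Theorems~1.1 and~8.5]{BM}.

\begin{thm} \label{thm-exist}
Assume that $f\in C(F_0)$ has a finite limit $f(\infty)$ at infinity.
Then \eqref{eq-plap} has a bounded continuous weak solution
$u\in\Wploc(G\setm F)$ with zero Neumann data on $\bdy G\setm F$, in the sense of
Definition~\ref{def-weak}, such that
\begin{equation} \label{eq-lim}
\lim_{G\setm F\ni x\to x_0}u(x)=f(x_0)
\end{equation}
for all $x_0\in F_0$ outside a set of zero Sobolev capacity $C_p$.
In addition, $u$ has a finite limit at each point of $\bdy G\setm F$.
\end{thm}

The solution that we construct is the same as in~\cite{BM}, see
Remark~\ref{rem-same}. The point at $\infty$ is called \emph{regular} if, for
every $f$ as above, this solution tends to $f(\infty)$ as
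$G\setm F\ni x\to\infty$. For $t\ge0$, put $G_t=\clBp\times(t,\infty)$, and for
compact $K\subset G_t$ let
\[
\cp_{p,G_t}(K)=\inf\biggl\{\int_{G_t}|\grad v|^p\,dx :
v\in C_0^\infty(\R^n),\ v\ge1 \text{ on } K,\ v=0 \text{ on } \clG\setm G_t\biggr\}.
\]

\begin{thm} \label{thm-wiener}
The point at $\infty$ is regular if and only if
\begin{equation} \label{eq-wiener}
\int_1^\infty \cp_{p,G_{t-1}}\bigl(F\cap(\clBp\times[t,2t])\bigr)^{1/(p-1)}\,dt=\infty.
\end{equation}
\end{thm}

For the Laplace equation, a criterion for regularity at infinity was found by
Kerimov--Maz'ya--Novruzov~\cite{KMN}, and Bj\"orn~\cite{JB} treated degenerate
linear equations. The nonlinear proofs known to us are those in~\cite{BM} and in
its sequel~\cite{BM2}, which covers more general operators. Both map the cylinder
onto a half-ball, reflect, and compare function spaces and capacities. They then
invoke the Kellogg property and the Wiener criterion for weighted equations
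from~\cite{HKM} and~\cite{Mik}.

Here we use none of these results. Besides basic facts about Sobolev functions,
we quote only De Giorgi's interior estimates (Theorem~\ref{thm-DG}).
In Theorem~\ref{thm-exist}, the exceptional set is handled by one mollification.
Theorem~\ref{thm-wiener} rests on the fact that the cylinder is long and thin.
Among the unit slabs at distance about $R$ from the base, one carries only a
fraction $1/R$ of the remaining energy. A cut-off placed in that slab produces
errors which are summable over geometrically growing $R$. A single piecewise
linear test function then gives both implications, without Harnack inequalities
or Wolff potentials.

Several ingredients have well-known relatives. A proof of the Kellogg property
that avoids the Wiener criterion, based on quasicontinuity, was given by
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}, and Lemma~\ref{lem-kellogg} is in the
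same spirit. Estimate~\eqref{eq-split} is a localized form of the fact that the
energy of a capacitary potential is evenly distributed among its levels,
cf.\ \cite[Chapter~6]{HKM}. Bounding the energy by the decrease of the supremum is
an idea from~\cite{GZ}, and truncation at a height comparable to this decrease is
used in~\cite{KM}. Approximating continuous data by Lipschitz data is standard and
is also done in~\cite{BM}.

Section~\ref{sect-not} fixes the notation and describes the test functions.
Lipschitz data are treated in Section~\ref{sect-lip}, and
Theorem~\ref{thm-exist} is proved in Section~\ref{sect-exist}.
Section~\ref{sect-energy} contains the estimates from which
Theorem~\ref{thm-wiener} is deduced in Section~\ref{sect-reg}.

\section{Notation and test functions for the mixed problem}
\label{sect-not}

We write $x=(x',x_n)$ and $a_+=\max\{a,0\}$. The letter $C$ stands for positive
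constants depending only on $n$ and $p$. Let $\Om=\clG\setm F$. Since $G\setm F$
is dense in $\Om$, the set $F_0$ is the boundary of $\Om$ relative to $\clG$.
(If $F_0$ is bounded, then so is $\Om$. In that case $f(\infty)$ may be any number
and $\infty$ is trivially regular.)

\begin{defi} \label{def-weak}
We call $u\in\Wploc(G\setm F)$ a \emph{weak solution with zero Neumann data} if,
for every $\phi\in C_0^\infty(\R^n\setm F)$, the following integral exists and
\begin{equation} \label{eq-weak}
\int_{G\setm F}|\grad u|^{p-2}\grad u\cdot\grad\phi\,dx=0.
\end{equation}
\end{defi}

The Sobolev capacity $C_p(K)$ of a compact set is the infimum of
$\|v\|^p_{\Wp(\R^n)}$ over all $v\in C_0^\infty(\R^n)$, or equivalently all
compactly supported Lipschitz $v$, with $v\ge1$ on $K$. Its usual extension to
arbitrary sets is countably subadditive, see \cite[Chapter~2]{HKM}.

Let $W_0$ be the completion of $\{\phi|_{\clG}:\phi\in C_0^\infty(\R^n\setm F)\}$
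in the norm $\|\grad\phi\|_{L^p(G)}$. If $v$ is Lipschitz and vanishes on the
base, then H\"older's inequality gives
\begin{equation} \label{eq-base}
\int_{B'}|v(x',t)|^p\,dx'\le t^{p-1}\int_G|\grad v|^p\,dx, \quad t>0.
\end{equation}
Hence $W_0$ is a reflexive space of functions, which embeds into
$\Wp(B'\times(0,t))$ for each $t$. Its elements and their gradients vanish a.e.\
on $F$. The next two lemmas supply all the test functions we need.

\begin{lem} \label{lem-approx}
Let $v$ be bounded and locally Lipschitz on $\clG$, with $\grad v\in L^p(G)$, and
let $v=0$ on a closed set $Z\subset\clG$. Then there are
$v_j\in C_0^\infty(\R^n\setm Z)$ such that $v_j\to v$ locally uniformly on $\clG$
and $\grad v_j\to\grad v$ in $L^p(G)$. In particular, $v\in W_0$ if $Z=F$.
\end{lem}

\begin{proof}
Multiplication by $\min\{1,(2-x_n/R)_+\}$ changes $\grad v$ in $L^p(G)$ by at most
$\|\grad v\|_{L^p(G_R)}+CR^{1/p-1}\sup|v|$, which tends to $0$ as $R\to\infty$.
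So we may assume that $v$ has compact support, and extend it to a compactly
supported Lipschitz function on $\R^n$. The functions
$(v-\eps)_+-(-v-\eps)_+$ have compact support in $\R^n\setm Z$ and tend to $v$
uniformly and in $\Wp(\R^n)$ as $\eps\to0$. Now mollify them.
\end{proof}

\begin{lem} \label{lem-test}
Let $g$ and $\eta$ be bounded Lipschitz functions on $\clG$ with gradients in
$L^p(G)$, let $\theta:\R\to\R$ be bounded and Lipschitz, and let $v\in g+W_0$.
If $\eta\theta(g)=0$ on $F_0$, then $\eta\theta(v)\chi_\Om\in W_0$.
\end{lem}

\begin{proof}
Take $\phi_j\in C_0^\infty(\R^n\setm F)$ tending to $v-g$ in $W_0$. The functions
$\eta\theta(g+\phi_j)\chi_\Om$ are Lipschitz, because every segment from $\Om$ to
$F$ meets $F_0$. By Lemma~\ref{lem-approx}, they form a bounded sequence in $W_0$.
They converge to $\eta\theta(v)\chi_\Om$ in $L^p$ on bounded sets, and $W_0$ is
reflexive.
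\end{proof}

The factor $\chi_\Om$ can be dropped if $\eta\theta(g)=0$ on all of $F$, and
$\theta$ need not be bounded if $v$ is.

\section{Lipschitz data and local estimates}
\label{sect-lip}

By \emph{Lipschitz data} we mean a Lipschitz function $f$ on $\clG$ which is
constant for large $x_n$. As $L^p$ is uniformly convex, there is a unique function
$u=Hf$ minimizing $\int_G|\grad u|^p\,dx$ in $f+W_0$. It is characterized by
\eqref{eq-weak} holding for all $\phi\in W_0$. Clearly, $H(af+b)=aHf+b$ for
$a,b\in\R$.

\begin{lem} \label{lem-comp}
If $f$ and $g$ are Lipschitz data and $f\le g$ on $F_0$, then $Hf\le Hg$ a.e.\ in
$\Om$. Consequently, $Hf$ is bounded, and for arbitrary Lipschitz data,
\begin{equation} \label{eq-contr}
\|Hf-Hg\|_{L^\infty(\Om)}\le\sup_{F_0}|f-g|.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem-test}, $w=\min\{1,(Hf-Hg)_+\}\chi_\Om$ belongs to $W_0$.
Test the equations for $Hf$ and $Hg$ with $w$ and subtract. Since
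$\xi\mapsto|\xi|^{p-2}\xi$ is strictly monotone, we get $\grad w=0$ a.e., and
hence $w=0$. The rest follows by adding constants to the data.
\end{proof}

Let $u=Hf$, and let $\eta\ge0$ be bounded and Lipschitz with
$\grad\eta\in L^p(G)$. If $f\le k$ on $F\cap\{\eta>0\}$, then
$\eta^p(u-k)_+\in W_0$ by Lemma~\ref{lem-test}. Testing with this function and
using H\"older's inequality gives the Caccioppoli inequality
\begin{equation} \label{eq-cacc}
\int_G\eta^p|\grad(u-k)_+|^p\,dx\le p^p\int_G|\grad\eta|^p(u-k)_+^p\,dx.
\end{equation}
We combine it with the classical interior estimates for De Giorgi classes, see
Giusti~\cite[Chapter~7]{Giu} or Ladyzhenskaya--Ural'tseva~\cite[Chapter~2]{LU}.
For $p>n$, they follow at once from Morrey's inequality.

\begin{thm} \label{thm-DG}
Let $B=B(x_0,2r)\subset\R^n$ and $U\in\Wp(B)$. Assume that
\begin{equation} \label{eq-DG}
\int_B\eta^p|\grad(U-k)_+|^p\,dx\le A\int_B|\grad\eta|^p(U-k)_+^p\,dx
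\end{equation}
for all $k\ge k_0$ and all nonnegative $\eta\in C_0^\infty(B)$. Then
\[
\esssup_{B(x_0,r)}\,(U-k_0)_+^p\le \frac{C(n,p,A)}{r^n}\int_B(U-k_0)_+^p\,dx.
\]
If both $U$ and $-U$ satisfy \eqref{eq-DG} for all real $k$, then $U$ has a
continuous representative in $B$.
\end{thm}

To apply this at points of $\bdy G$, we fold $N=\{x\in\R^n:|x'|<\frac32\}$ onto
$\clG$ by
\[
\pi(x)=\begin{cases}
(x',|x_n|), & |x'|\le1,\\
\bigl((2-|x'|)x'/|x'|,\,|x_n|\bigr), & 1<|x'|<\frac32.
\end{cases}
\]
This map is $1$-Lipschitz and fixes $\clG$ pointwise. The signs of $|x'|-1$ and
$x_n$ divide $N$ into four relatively closed parts. Each part is mapped
bi-Lipschitzly onto $\clG$ or onto $\clG\cap\{|x'|>\frac12\}$. In particular,
$v\mapsto v\circ\pi$ maps $\Wp(B'\times(0,t))$ boundedly into
$\Wp(N\cap\{|x_n|<t\})$.

\begin{lem} \label{lem-local}
For Lipschitz data $f$, the function $u=Hf$ has a representative which is
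continuous in $\Om$. If $x_0\in\clG$, $0<r\le\frac14$ and $f\le k_0$ on
$F\cap B(x_0,2r)$, then
\begin{equation} \label{eq-sup}
\esssup_{G\cap B(x_0,r)}\,(u-k_0)_+^p\le \frac{C}{r^n}\int_{G\cap B(x_0,2r)}(u-k_0)_+^p\,dx.
\end{equation}
\end{lem}

\begin{proof}
Let $B=B(x_0,2r)$, so that $B\subset N$ and $\pi(B)\subset B$. Let $k\ge k_0$ and
$0\le\eta\in C_0^\infty(B)$. For each of the four parts $P$, the function
$\eta\circ(\pi|_P)^{-1}$, extended by zero, is Lipschitz on $\clG$ and supported
in $B$. Use it in \eqref{eq-cacc}, change variables and sum over $P$. This gives
\eqref{eq-DG} for $U=u\circ\pi$ with $A=C$, and \eqref{eq-sup} follows.
If $B\cap F=\emptyset$, the argument applies to $\pm u$ and all real $k$, which
yields the continuity.
\end{proof}

From now on, $Hf$ denotes this representative.

\section{Existence of solutions}
\label{sect-exist}

We first show that Lipschitz data are attained outside a set of capacity zero.

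\begin{lem} \label{lem-kellogg}
For Lipschitz data $f$, the function $u=Hf$ satisfies \eqref{eq-lim} for all
$x_0\in F_0$ outside a set of $C_p$-capacity zero.
\end{lem}

\begin{proof}
The function $z=|u-f|$ is bounded and belongs to $W_0$ by Lemma~\ref{lem-test}.
It suffices to show that for each $m=1,2,\ldots$, the compact set
\[
K=\Bigl\{x_0\in F_0: |x_0|\le m \text{ and }
\limsup_{G\setm F\ni x\to x_0}z(x)\ge 1/m\Bigr\}
\]
has capacity zero. Let $\Lambda$ be the Lipschitz constant of $f$. For $x_0\in K$,
apply \eqref{eq-sup} to $\pm u$ with $k_0=\pm f(x_0)+2\Lambda r$ to obtain
\[
\frac1m\le C\biggl(\frac1{r^n}\int_{G\cap B(x_0,2r)}z^p\,dx\biggr)^{1/p}+3\Lambda r.
\]
As $z$ is bounded, $r^{-n}\int_{G\cap B(x_0,2r)}z\,dx$ has a positive lower bound,
uniformly for $x_0\in K$ and small $r$.

Choose $0\le\zeta\in C_0^\infty(N)$ with $\zeta=1$ on $\clG\cap B(0,m+1)$, and put
$w=\zeta\,(z\circ\pi)\in\Wp(\R^n)$. Let $\rho_r=r^{-n}\rho(\,\cdot\,/r)$, where
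$\rho\ge0$ is a mollifier which is positive on $\overline{B(0,2)}$. By the above,
there is $\delta>0$ such that $w*\rho_r\ge\delta$ on $K$ for all small $r$.

On the other hand, take $\phi_j\in C_0^\infty(\R^n\setm F)$ tending to $z$ in
$W_0$. The Lipschitz functions $w_j=\zeta\,(\phi_j\circ\pi)$ vanish on $K$ and
tend to $w$ in $\Wp(\R^n)$. Hence
\[
\delta^pC_p(K)\le\|w*\rho_r-w_j\|^p_{\Wp(\R^n)}\to0,
\quad\text{as } r\to0 \text{ and } j\to\infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
Since $f-f(\infty)$ is continuous on the closed set $F_0$ and vanishes at
infinity, there are Lipschitz data $f_j$ tending to $f$ uniformly on $F_0$.
By \eqref{eq-contr}, the functions $u_j=Hf_j$ converge uniformly in $\Om$ to a
function $u=:Hf$, which does not depend on the choice of $f_j$. It is bounded and
continuous in $\Om$, which contains $\bdy G\setm F$. Uniform convergence also
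gives \eqref{eq-lim} outside the union of the exceptional sets for the $f_j$, and
this union has capacity zero by Lemma~\ref{lem-kellogg}.

It remains to verify \eqref{eq-weak}. Let $0\le\eta\in C_0^\infty(\R^n\setm F)$.
By \eqref{eq-cacc} with $k=\inf_j\inf_\Om u_j$, the sequence $\eta\grad u_j$ is
bounded in $L^p(G)$. Thus $u\in\Wploc(G\setm F)$ and
$\eta\grad u_j\to\eta\grad u$ weakly in $L^p(G)$. Moreover, $\eta^pu\in W_0$, as
the weak limit of $\eta^pu_j$. Test the equation for $u_j$ with $\eta^p(u_j-u)$.
The term containing $\grad\eta$ tends to zero by the uniform convergence, and so
\[
\|\eta\grad u_j\|_{L^p(G)}^p
\le\|\eta\grad u_j\|_{L^p(G)}^{p-1}\|\eta\grad u\|_{L^p(G)}+o(1).
\]
Therefore $\limsup_j\|\eta\grad u_j\|_{L^p(G)}\le\|\eta\grad u\|_{L^p(G)}$, and
uniform convexity shows that $\eta\grad u_j\to\eta\grad u$ in norm. Taking
$\eta=1$ on the support of $\phi$, we can pass to the limit in \eqref{eq-weak}.
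\end{proof}

By construction, the comparison principle in Lemma~\ref{lem-comp} and the rule
$H(af+b)=aHf+b$ extend to all data as in Theorem~\ref{thm-exist}.

\begin{remark} \label{rem-same}
The solution in \cite[Section~6]{BM} is obtained by the same uniform
approximation. For Lipschitz data, the boundary condition is there expressed by
completing the test functions in the norm
$\bigl(\int(|v|^pe^{-p\kappa x_n}+|\grad v|^p)\,dx\bigr)^{1/p}$, with $\kappa>0$.
By \eqref{eq-base}, this completion is $W_0$. Hence their solution is $Hf$, and
the two notions of regularity at $\infty$ coincide.
\end{remark}

\section{Energy and capacity estimates}
\label{sect-energy}

Let $S_t=B'\times(t,t+1)$ and $\eta_t(x)=\min\{1,(x_n-t)_+\}$. The mean value of
$w$ over $S_t$ is denoted by $w_{S_t}$. In this section, we fix $T\ge1$ and study
\[
u=u_T:=H(1-\eta_T).
\]
Note that $0\le u\le1$ and that the data vanish for $x_n\ge T+1$. Put
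\begin{align*}
M(t)&=\esssup_{G_t}u, & E(t)&=\int_{G_t}|\grad u|^p\,dx,\\
b(t)&=u_{S_t}, & e(t)&=\int_{S_t}|\grad u|^p\,dx.
\end{align*}
The functions $M$ and $E$ are nonincreasing, and $e(t)\le E(t)\to0$ as
$t\to\infty$. The Poincar\'e inequality on $S_t$ reads
\begin{equation} \label{eq-PI}
\int_{S_t}|u-b(t)|^p\,dx\le Ce(t).
\end{equation}
We stress that the constants $C$ are independent of $T$.

\begin{lem} \label{lem-energy}
Let $t\ge T+1$. Then
\begin{gather}
\int_{G_{2t}}|\grad(u-k)_+|^p\,dx\le Ct^{1-p}(M(t)-k)_+^p
   \quad\text{for } k\ge0, \label{eq-long}\\
M(t+1)-Ce(t)^{1/p}\le b(t)\le M(t), \label{eq-Mb}\\
\biggl|\,b(t)\int_{G_t}|\grad(u-k)_+|^p\,dx-(b(t)-k)E(t)\biggr|\le Ce(t)
   \quad\text{for } 0\le k\le b(t). \label{eq-split}
\end{gather}
\end{lem}

\begin{proof}
Estimate \eqref{eq-long} is \eqref{eq-cacc} with $\eta=\min\{1,(x_n/t-1)_+\}$.

Write $b=b(t)$. Clearly $b\le M(t)$. Apply \eqref{eq-sup} with $k_0=b$,
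$r=\frac14$ and centres on the section $x_n=t+\frac12$. Together with
\eqref{eq-PI}, it shows that $u\le k:=b+Ce(t)^{1/p}$ a.e.\ in the slab
$t+\frac14<x_n<t+\frac34$. Now use \eqref{eq-cacc} with $\eta$ increasing
linearly from $0$ to $1$ across this slab. The right-hand side vanishes, so
$(u-k)_+$ is constant in $G_{t+1/4}$, and hence zero there. This proves
\eqref{eq-Mb}.

For \eqref{eq-split}, consider
\[
\theta(s)=b(s-k)_+-(b-k)s.
\]
Then $\theta(0)=\theta(b)=0$ and $|\theta'|\le1$. Since $\theta(0)=0$,
Lemma~\ref{lem-test} allows us to test the equation with $\eta_t\theta(u)$.
Since $\theta(b)=0$, we have $|\theta(u)|\le|u-b|$. H\"older's inequality and
\eqref{eq-PI} thus give
\[
\biggl|\int_G\eta_t\bigl(b|\grad(u-k)_+|^p-(b-k)|\grad u|^p\bigr)\,dx\biggr|
\le\int_{S_t}|u-b|\,|\grad u|^{p-1}\,dx\le Ce(t).
\]
Replacing $\eta_t$ by $\chi_{G_t}$ changes the left-hand side by at most $e(t)$.
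\end{proof}

Next, we compare the energy with the capacity. For $t\ge1$, let
\[
c(t)=\cp_{p,G_{t-1}}\bigl(F\cap(\clBp\times[t,2t])\bigr)
\quad\text{and}\quad
\gamma(t)=\sum_{i=0}^\infty c(2^it).
\]
By Lemma~\ref{lem-approx}, $c(t)$ can be tested with bounded Lipschitz functions
whose support is not compact. In particular, testing with $\eta_{t-1}$ shows that
$c(t)\le C$.

\begin{lem} \label{lem-cap}
We have $E(0)\le C\gamma(T)$ and, for $t\ge T+1$,
\begin{equation} \label{eq-cap}
b(t)^p\,c(t+1)\le CE(t)
\quad\text{and}\quad
E(t)\le C(\gamma(t)+e(t)).
\end{equation}
\end{lem}

\begin{proof}
Let $t\ge T+1$ and $b=b(t)$. For the first estimate in \eqref{eq-cap}, we may
assume that $b>0$. Take $\phi_j\in C_0^\infty(\R^n\setm F)$ tending to
$u-(1-\eta_T)$ in $W_0$. Then $\eta_t(1-\phi_j/b)$ is admissible for $c(t+1)$.
Letting $j\to\infty$ and using \eqref{eq-PI}, we get
\[
b^pc(t+1)\le\int_G|\grad(\eta_t(b-u))|^p\,dx\le CE(t).
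\]

Now let $t\ge T$ with $\gamma(t)<\infty$, and let $\eps>0$. Choose $v_i$
admissible for $c(2^it)$, with energy less than $c(2^it)+2^{-i}\eps$, and put
$\psi=\min\{1,\sup_{i\ge0}(v_i)_+\}$. The supremum is locally finite on $\clG$,
so $\psi$ is locally Lipschitz. Moreover,
\[
\psi=1 \text{ on } F\cap\{x_n\ge t\},\quad
\psi=0 \text{ for } x_n\le t-1,\quad
\int_G|\grad\psi|^p\,dx\le\gamma(t)+2\eps.
\]
Lemma~\ref{lem-approx} shows that $\eta_t(1-\psi)\in W_0$. As in \eqref{eq-base},
$\int_{S_t}\psi^p\,dx\le C\int_G|\grad\psi|^p\,dx$, and therefore
\begin{equation} \label{eq-psi}
\int_G|\grad(\eta_t\psi)|^p\,dx\le C(\gamma(t)+\eps).
\end{equation}
For $t=T$, the function $1-\eta_T\psi$ belongs to $(1-\eta_T)+W_0$, and the
minimality of $u$ gives $E(0)\le C(\gamma(T)+\eps)$.
For $t\ge T+1$, we have $\eta_tu\in W_0$ by Lemma~\ref{lem-test}, so we can
compare $u$ with
\[
u-\eta_tu+b\eta_t(1-\psi)=b+(1-\eta_t)(u-b)-b\eta_t\psi.
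\]
This function equals $u$ outside $G_t$. By \eqref{eq-PI} and \eqref{eq-psi}, its
energy in $G_t$ is at most $C(e(t)+\gamma(t)+\eps)$, and hence so is $E(t)$.
Finally, let $\eps\to0$.
\end{proof}

\section{Regularity of the point at $\infty$}
\label{sect-reg}

Let $q=1/(p-1)$, so that \eqref{eq-wiener} becomes $\int_1^\infty c^q\,dt=\infty$.
We begin with two preparations.

First, $\infty$ is regular if and only if, for every $T\ge1$, the function $u_T$
satisfies $\lim_{t\to\infty}M(t)=0$. This condition is necessary, because
$u_T=0$ a.e.\ on $F\cap G_{T+1}$. Conversely, given $f$ and $\eps>0$, there are
$T$ and $A$ such that $|f-f(\infty)|\le\eps+A(1-\eta_T)$ on $F_0$. The comparison
principle then gives $|Hf-f(\infty)|\le\eps+Au_T$ in $\Om$.

Second, we select good slabs for $u=u_T$. Let $R_j=4^jT$, $j=1,2,\ldots$\,.
Fubini's theorem and \eqref{eq-long} with $k=0$ give
\[
\int_{R_j}^{2R_j}e(t)\,dt\le E(R_j)\le CR_j^{1-p}.
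\]
By Chebyshev's inequality, there is $t_j\in[R_j,2R_j]$ at which neither $e$ nor
$\gamma^q$ exceeds three times its mean value over this interval. Thus
$2t_j\le t_{j+1}\le8t_j$,
\begin{equation} \label{eq-good}
e(t_j)\le Ct_j^{-p}
\quad\text{and}\quad
t_j\gamma(t_j)^q\le6\int_{R_j}^{2R_j}\gamma^q\,dt.
\end{equation}
We write $b_j=b(t_j)$.

\begin{proof}[Proof of Theorem~\ref{thm-wiener}]
\emph{Sufficiency.}
Assume that $\infty$ is not regular, and fix $T$ such that
$L:=\lim_{t\to\infty}M(t)>0$. By \eqref{eq-Mb}, also $b(t)\to L$. For $j\ge2$, put
\[
h_j=M(t_{j-1})-b_j+t_j^{-1/p}.
\]
From \eqref{eq-Mb} and \eqref{eq-good} we get
\[
t_j^{-1/p}\le h_j\le M(t_{j-1})-M(t_{j+1})+Ct_j^{-1/p},
\]
and hence $\sum_jh_j<\infty$. For large $j$, the level $k=b_j-h_j$ is therefore
nonnegative, and $M(t_{j-1})-k\le2h_j$. Using \eqref{eq-split} at $t_j$ and then
\eqref{eq-long} at $t_{j-1}$, we find that
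\[
h_jE(t_j)\le\int_{G_{t_j}}|\grad(u-k)_+|^p\,dx+Ct_j^{-p}
\le Ct_j^{1-p}\bigl(h_j^p+t_j^{-1}\bigr)\le Ct_j^{1-p}h_j^p.
\]
Since $E$ is nonincreasing, it follows that
\[
\int_{t_j}^{t_{j+1}}E^q\,dt\le7t_jE(t_j)^q\le Ch_j,
\]
and so $E^q$ is integrable. By \eqref{eq-cap}, $c(t+1)\le CL^{-p}E(t)$ for large
$t$. As $c$ is bounded, $\int_1^\infty c^q\,dt<\infty$, i.e.\ \eqref{eq-wiener}
fails.

\medskip
\emph{Necessity.}
Assume that $\int_1^\infty c^q\,dt<\infty$. Since
$\int_1^\infty c(2^it)^q\,dt\le2^{-i}\int_1^\infty c^q\,dt$, also
$\int_1^\infty\gamma^q\,dt<\infty$, by Minkowski's inequality if $q\ge1$ and by
the subadditivity of $s\mapsto s^q$ if $q<1$. In particular,
$\liminf_{t\to\infty}t\gamma(t)^q=0$. Given $\eps>0$, we can thus choose $T\ge1$
with
\[
T\gamma(T)^q+\int_T^\infty\gamma^q\,dt+T^{-1/p}\le\eps.
\]
Let $u=u_T$. Inequality \eqref{eq-base} holds for $1-u\in\eta_T+W_0$ by density.
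As $t_1\le8T$ and $E(0)\le C\gamma(T)$, it gives
\begin{equation} \label{eq-start}
1-b_1\le C\bigl(T^{p-1}\gamma(T)\bigr)^{1/p}\le C\eps^{1-1/p}.
\end{equation}
We claim that
\begin{equation} \label{eq-step}
b_j-b_{j+1}\le C\int_{R_j}^{2R_j}\gamma^q\,dt+CR_j^{-1/p}
\quad\text{whenever } b_j\ge\tfrac12.
\end{equation}

To prove this, we may assume that $h:=b_j-b_{j+1}>0$. Write $s=t_j$, $t=t_{j+1}$
and $w=(u-b_{j+1})_+$. Then $w_{S_s}\ge h$, while $w_{S_t}\le C/s$ by
\eqref{eq-PI} and \eqref{eq-good}. Integration by parts in $x_n$ and H\"older's
inequality yield
\[
h-\frac Cs\le w_{S_s}-w_{S_t}
=-\frac1{|B'|}\int_G(\eta_s-\eta_t)\,\bdy_nw\,dx
\le Cs^{1-1/p}\|\grad w\|_{L^p(G_s)}.
\]
On the other hand, \eqref{eq-split} with $k=b_{j+1}$, followed by \eqref{eq-cap}
and \eqref{eq-good}, shows that
\[
\frac12\int_{G_s}|\grad w|^p\,dx\le hE(s)+Ce(s)\le Ch\gamma(s)+Cs^{-p}.
\]
Together, these two estimates give $h^p\le Chs^{p-1}\gamma(s)+C/s$. One of the two
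terms on the right is at least $\frac12h^p$, so $h\le Cs\gamma(s)^q+Cs^{-1/p}$.
In view of \eqref{eq-good}, this proves \eqref{eq-step}.

The right-hand sides in \eqref{eq-step} add up to at most $C\eps$. If $\eps$ is
small enough, depending only on $n$ and $p$, then \eqref{eq-start},
\eqref{eq-step} and induction give
\[
M(t_j)\ge b_j\ge1-C\eps^{1-1/p}-C\eps\ge\tfrac12 \quad\text{for all } j.
\]
Hence $\infty$ is not regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Shanmugalingam, N.},
The Dirichlet problem for $p$-harmonic functions on metric spaces,
\emph{J. Reine Angew. Math.} {\bf 556} (2003), 173--203.

\bibitem{JB} {\sc Bj\"orn, J.},
Regularity at infinity for a mixed problem for degenerate elliptic operators in a
half-cylinder, \emph{Math. Scand.} {\bf 81} (1997), 101--126.

\bibitem{BM} {\sc Bj\"orn, J.} and {\sc Mwasa, A.},
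Mixed boundary value problem for $p$-harmonic functions in an infinite cylinder,
arXiv:2006.03496 (2020).

\bibitem{BM2} {\sc Bj\"orn, J.} and {\sc Mwasa, A.},
Behaviour at infinity for solutions of a mixed nonlinear elliptic boundary value
problem via inversion, arXiv:2103.15645 (2021).

\bibitem{GZ} {\sc Gariepy, R.} and {\sc Ziemer, W. P.},
A regularity condition at the boundary for solutions of quasilinear elliptic
equations, \emph{Arch. Ration. Mech. Anal.} {\bf 67} (1977), 25--39.

\bibitem{Giu} {\sc Giusti, E.},
\emph{Direct Methods in the Calculus of Variations},
World Scientific, Singapore, 2003.

\bibitem{HW} {\sc Hedberg, L. I.} and {\sc Wolff, T. H.},
Thin sets in nonlinear potential theory,
\emph{Ann. Inst. Fourier (Grenoble)} {\bf 33}:4 (1983), 161--187.

\bibitem{HKM} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Martio, O.},
\emph{Nonlinear Potential Theory of Degenerate Elliptic Equations},
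2nd ed., Dover, Mineola, NY, 2006.

\bibitem{KMN} {\sc Kerimov, T. M., Maz'ya, V. G.} and {\sc Novruzov, A. A.},
A criterion for the regularity of the infinitely distant point for the Zaremba
problem in a half-cylinder, \emph{Z. Anal. Anwend.} {\bf 7} (1988), 113--125
(Russian).

\bibitem{KM} {\sc Kilpel\"ainen, T.} and {\sc Mal\'y, J.},
The Wiener test and potential estimates for quasilinear elliptic equations,
\emph{Acta Math.} {\bf 172} (1994), 137--161.

\bibitem{LU} {\sc Ladyzhenskaya, O. A.} and {\sc Ural'tseva, N. N.},
\emph{Linear and Quasilinear Elliptic Equations},
Academic Press, New York, 1968.

\bibitem{Maz} {\sc Maz'ya, V. G.},
On the continuity at a boundary point of solutions of quasi-linear elliptic
equations, \emph{Vestnik Leningrad. Univ.} {\bf 25}:13 (1970), 42--55 (Russian).

\bibitem{Mik} {\sc Mikkonen, P.},
On the Wolff potential and quasilinear elliptic equations involving measures,
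\emph{Ann. Acad. Sci. Fenn. Math. Diss.} {\bf 104} (1996).

\bibitem{Wie} {\sc Wiener, N.},
The Dirichlet problem, \emph{J. Math. Phys.} {\bf 3} (1924), 127--146.

\end{thebibliography}

\end{document}
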